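\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hcentering,hscale=0.72,vscale=0.79]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newlist{enumthm}{enumerate}{1}
\setlist[enumthm,1]{label=\textup{(\roman*)}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ann}{Ann}
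\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Affine Symmetry Groups of Orbit Polytopes]
{A Short Proof of the Classification of\\
Affine Symmetry Groups of Orbit Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friese and Ladisch determined the finite groups which occur as the affine
symmetry group of a vertex-transitive polytope, solving a problem of Babai.
We give a short, self-contained proof of their theorem. All nonabelian
groups that occur are realized by a single construction, a generic
perturbation of an idempotent of the real group algebra. No character
criterion, Schur index or auxiliary classification of groups is needed.
The elementary abelian $2$-groups are treated by an induction which starts
from a table of $32$ Hamming weights.
\end{abstract}

\maketitle

\section{Introduction}

By an \emph{orbit polytope} we mean a polytope $P=\conv(Gv)$, where a finite
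group $G$ acts affinely on a finite-dimensional real vector space and $v$ is
a point of that space. Its \emph{affine symmetry group} $\AGL(P)$ consists
of the affine bijections of the affine hull of $P$ which map $P$ onto itself.
This group acts faithfully and transitively on the vertices, and it can be
much larger than $G$. For instance, a typical orbit in the regular
representation spans a simplex, so that all permutations of the orbit are
affine symmetries.

In 1977, Babai~\cite{Babai} found the abstract groups which occur as isometry
groups of vertex-transitive polytopes, and he posed the same problem for
affine symmetries. It was solved by Friese and
Ladisch~\cite[Theorem~C]{FL18}. Call $G$ \emph{generalized dicyclic} if there
are an abelian subgroup $A$ of index~$2$ and an element $x\notin A$ of
order~$4$ with $x^{-1}ax=a^{-1}$ for all $a\in A$.

\begin{introthm}[Friese and Ladisch]\label{ithm:class}
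Every finite group is isomorphic to $\AGL(P)$ for some orbit polytope $P$,
with precisely the following exceptions:
\begin{enumthm}
\item the abelian groups of exponent greater than $2$,
\item the generalized dicyclic groups,
\item the elementary abelian groups of orders $4$, $8$ and $16$.
\end{enumthm}
\end{introthm}

The original proof is spread over several papers. A theory of generic
symmetries, leading to a criterion in terms of complex
characters~\cite[Sections~2--5]{FL18}, realizes the groups whose
\emph{nonideal kernel} is trivial. The groups with a nontrivial nonideal
kernel are then classified~\cite[Theorem~B]{Ladisch}, with the help of a
theorem of Blackburn~\cite{Blackburn}. (Ladisch reports that Friese's
thesis~\cite[Theorem~6.2.3]{Friese} obtains this list without Blackburn's
theorem. We have not seen that proof.) Two families on the list,
$Q_8\times C_4\times C_2^r$ and $Q_8\times Q_8\times C_2^r$, are realized by
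separate character computations. The elementary abelian $2$-groups come from
a construction with cut polytopes~\cite[Theorem~9.9]{FL16}, and Babai's
theorem excludes the groups in (i) and~(ii).

The proof given here uses none of these results. In particular, the groups
with a nontrivial nonideal kernel are never determined. Apart from linear
algebra and elementary group theory, we need only that the group algebra
$R=\RR G$ is the direct sum of its simple ideals, which we call \emph{blocks}.

To describe the construction, call a left ideal $L$ of $R$ \emph{rigid} if
the left multiplications are the only permutations of $G$ whose linear
extensions preserve $L$. The image of $G$ in $R/L$ then gives a polytope with
affine symmetry group $G$, provided that $|G|\geq 3$. A \emph{projection} is
an idempotent of $R$ in which $g$ and $g^{-1}$ always have the same
coefficient. Let $\Lambda$ be the group of homomorphisms
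$\lambda\colon G\to\{\pm1\}$. It acts on $R$ by the algebra automorphisms
$g\mapsto\lambda(g)g$, and so it permutes the \emph{division blocks}, that is,
the blocks which are division rings. We call a projection $e$
\emph{admissible} if
\begin{itemize}
\item in each block that is not a division ring, the component of $e$ is
      neither zero nor the identity of the block, and
\item in each $\Lambda$-orbit of division blocks, the component of $e$ is the
      identity in exactly one block, and zero in the others.
\end{itemize}

\begin{introthm}\label{ithm:rigid}
Suppose that $G$ is neither abelian nor generalized dicyclic. Then $R$
contains an admissible projection. If $e$ is any such projection, then the
left ideal $R(e+x)$ is rigid for all $x\in eR(1-e)$ outside a proper algebraic
subset.
\end{introthm}

Several ideas below are borrowed. The passage from polytopes to left ideals
is due to Friese and Ladisch~\cite[Section~4]{FL18}, and the matrix criterion
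in Lemma~\ref{lm:projection} goes back to \cite{BDS} and
\cite[Section~3]{FL16}. Generic choices were used for such problems by
Isaacs~\cite{Isaacs} and in \cite{FL16,FL18}. Our
Proposition~\ref{prp:generic} is a real counterpart of the part of
\cite[Theorems~A and~B]{FL18} that the classification requires. The nonideal
kernel was introduced in \cite{FL18,Ladisch}, and the bound on its order in
Proposition~\ref{prp:kernel} is proved in \cite[Section~5]{Ladisch} by a
related argument with central idempotents. Our comparison of the coefficients
of $a$ and $az$ in Theorem~\ref{thm:rigid} is modelled on the treatment of the
two special families in \cite[Section~6]{FL18}. The obstructions are those of
\cite{Babai} and \cite[Lemma~9.1]{FL16}, and we claim no novelty for their
proofs, for Lemma~\ref{lm:dicyclic}, or for the use of Hamming weights and of
an explicit matrix for the order $32$ (compare \cite[Section~9]{FL16}).

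The simplification comes from three places. The perturbation $e+x$ replaces
the theory of generic symmetries by one polynomial identity. The choice of
one division block per $\Lambda$-orbit replaces both the auxiliary
classification and the special families. Finally, a short induction replaces
the cut polytopes. We do not reprove the results of \cite{FL18} over other
fields, or those on lattice polytopes.

Section~\ref{sec:ideals} relates orbit polytopes to left ideals, and
Section~\ref{sec:generic} studies the perturbation.
Theorem~\ref{ithm:rigid} is proved in Section~\ref{sec:kernel}.
Section~\ref{sec:elab} deals with elementary abelian $2$-groups, and
Section~\ref{sec:class} completes the proof of Theorem~\ref{ithm:class}.

\section{Orbit polytopes and left ideals}\label{sec:ideals}

Let $G$ be a finite group and $R=\RR G$. We write elements of $R$ as
$a=\sum_g a(g)g$, put $a^*=\sum_g a(g)g^{-1}$, and call $a$ \emph{symmetric}
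if $a=a^*$. Thus a projection is a symmetric idempotent. We give $R$ the inner
product for which $G$ is an orthonormal basis. Right multiplication by $a^*$
is then the adjoint of right multiplication by $a$. Each permutation of $G$
extends to an orthogonal map of $R$, which we denote by the same letter.

\begin{defn}
For a left ideal $L$ of $R$, let $\Stab(L)$ be the group of permutations $\pi$
of $G$ with $\pi(L)=L$. It contains the left multiplications by elements of
$G$. So $L$ is rigid exactly when the identity is the only $\pi\in\Stab(L)$
with $\pi(1)=1$.
\end{defn}

\begin{lemma}\label{lm:projection}
Every left ideal of $R$ has the form $Re$ with a projection $e$. For a
projection $e$ and a permutation $\pi$ of $G$, the following are equivalent:
\begin{enumthm}
\item $\pi\in\Stab(Re)$,
\item $\pi(ye)=\pi(y)e$ for all $y\in R$,
\item $e\bigl(\pi(g)^{-1}\pi(h)\bigr)=e(g^{-1}h)$ for all $g,h\in G$.
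\end{enumthm}
\end{lemma}

\begin{proof}
The orthogonal projection onto a left ideal commutes with left multiplication
by $G$. Hence it is right multiplication by some $e$, and $e=e^2=e^*$.
Conversely, right multiplication by a projection $e$ is the orthogonal
projection onto $Re$. An orthogonal map preserves a subspace if and only if it
commutes with the orthogonal projection onto that subspace, so (i) and (ii)
are equivalent. Since $\langle ge,h\rangle=e(g^{-1}h)$, condition (iii) is
(ii) in matrix form.
\end{proof}

\begin{lemma}\label{lm:polytope}
\leavevmode
\begin{enumthm}
\item If $R$ has a rigid left ideal, then $G\cong\AGL(P)$ for some orbit
      polytope~$P$.
\item If $G=\AGL(P)$ acts regularly on the vertices of a polytope $P$, then
      $R$ has a rigid left ideal.
\end{enumthm}
\end{lemma}

\begin{proof}
Let $v$ be a vector in an $R$-module, and let $L=\Ann(v)=\{a\in R: av=0\}$.
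We claim that $\pi\in\Stab(L)$ if and only if some affine bijection of the
affine hull of $Gv$ sends $gv$ to $\pi(g)v$ for all $g$. Let $\Delta$ be the
set of elements of $R$ with coefficient sum zero. The affine dependencies of
the family $(gv)_{g\in G}$ are the elements of $L\cap\Delta$, so the bijection
exists if and only if $\pi(L\cap\Delta)=L\cap\Delta$. Put $\sigma=\sum_g g$.
Either $L\subseteq\Delta$, or $\sigma L=\RR\sigma$ and
$L=(L\cap\Delta)\oplus\RR\sigma$. As $\pi$ preserves $\Delta$ and fixes
$\sigma$, the claim follows in both cases.

(i) For $|G|\leq2$, take a point or a segment. Otherwise let $L$ be rigid, and
put $v=1+L\in R/L$ and $P=\conv(Gv)$. Some point $gv$ is a vertex of $P$, and
hence all of them are. They are distinct: if $gv=hv$ with $g\neq h$, then
$\Stab(L)$ would contain the transposition of $g$ and $h$, which has a fixed
point and so is not a left multiplication. The claim now gives
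$\AGL(P)\cong\Stab(L)\cong G$.

(ii) Take the barycenter of the vertices as origin, so that $G$ acts linearly,
and let $v$ be a vertex. The points $gv$ are the distinct vertices of $P$.
By the claim, $\Stab(\Ann(v))$ has order $|\AGL(P)|=|G|$, so $\Ann(v)$ is
rigid.
\end{proof}

\section{Generic left ideals}\label{sec:generic}

The next result says that a generic perturbation of $Re$ gains no symmetries,
and that the symmetries which survive and fix $1$ are invisible on a certain
two-sided ideal. Products of subspaces of $R$ are understood as linear spans.

\begin{prp}\label{prp:generic}
Let $e$ be a projection, $f=1-e$ and $X=eRf$. For all $x\in X$ outside a
proper algebraic subset, every $\pi\in\Stab(R(e+x))$ with $\pi(1)=1$ satisfies
\begin{enumthm}
\item $\pi\in\Stab(Re)$, and
\item $\pi(g)y=gy$ for all $g\in G$ and $y\in RXR$.
\end{enumthm}
\end{prp}

\begin{proof}
For $x\in X$, the element $e+x$ is idempotent, and so
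$R(e+x)=\{y\in R: y(f-x)=0\}$. Thus a permutation $\pi$ preserves $R(e+x)$ if
and only if
\begin{equation}\label{eq:poly}
  \pi(ge+gx)\,(f-x)=0\qquad\text{for all }g\in G.
\end{equation}
For each $\pi$, these equations define an algebraic subset of $X$. Discard
those among these finitely many subsets which are proper. Their union is
again a proper algebraic subset. It remains to prove (i) and (ii) for a
permutation $\pi$ with $\pi(1)=1$ which satisfies \eqref{eq:poly} for
\emph{all} $x\in X$.

Taking $x=0$ gives (i). Consider the subalgebra
\[
  C=\{a\in R:\ \pi(ya)=\pi(y)a\text{ for all }y\in R\}.
\]
Since $\pi$ is orthogonal, taking adjoints shows that $C^*=C$. By
Lemma~\ref{lm:projection}, $C$ contains $e$, and hence $f$. Therefore
$\pi(ge)=\pi(g)e$ and $\pi(gx)=\pi(gx)f$. Since $ex=x$ and $fx=0$, equation
\eqref{eq:poly} reduces to $\pi(gx)=\pi(g)x$. So $C$ contains $X$, and also
$X^*=fRe$. Multiplying $RXR=ReRfR$ by $e+f$ on both sides, we get
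\[
  RXR\subseteq eRfRe+eRf+fRe+fReRf=XX^*+X+X^*+X^*X\subseteq C.
\]
For $y\in RXR$, both $y$ and $gy$ thus lie in $C$, and
$\pi(g)y=\pi(gy)=\pi(1)gy=gy$.
\end{proof}

\section{The nonideal kernel}\label{sec:kernel}

We begin with two simple facts, one on blocks and one on groups.

\begin{lemma}\label{lm:blocks}
Let $B$ be a block of $R$ with identity $\eps$. Then $\eps$ is a projection.
If $B$ is a division ring, then $s\eps\in\RR\eps$ for every symmetric
$s\in R$. If not, then $B$ contains a projection other than $0$ and $\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:projection}, $B=Re$ with a projection $e$, and
$e=\eps e=\eps$. If $B$ is not a division ring, then it has a nonzero proper
left ideal, to which we apply the same lemma. Now let $B$ be a division ring.
Right multiplication by $s$ is a self-adjoint map of $B$, so it has a real
eigenvalue $t$. Then $y(s\eps-t\eps)=0$ for some nonzero $y\in B$, and
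$s\eps=t\eps$.
\end{proof}

\begin{lemma}\label{lm:dicyclic}
If all elements outside some proper subgroup $A$ of $G$ have the same square
$z\neq1$, then $G$ is generalized dicyclic.
\end{lemma}

\begin{proof}
We may assume that $A$ is maximal. Since $z^2\neq z$, we have $z\in A$. Fix
$x\notin A$. For $a\in A$, the equation $(xa)^2=x^2$ gives $x^{-1}ax=a^{-1}$.
Hence $A$ is abelian and $A\cup Ax$ is a subgroup, which must be $G$. Taking
$a=z=x^2$ shows that $z=z^{-1}$, so $x$ has order~$4$.
\end{proof}

Let $I$ be the sum of those blocks which are not division rings. The
\emph{nonideal kernel} of $G$ is the normal subgroup
\[
  N=\{n\in G:\ ny=y\text{ for all }y\in I\}.
\]
The following proposition contains all that we need to know about it.

\begin{prp}\label{prp:kernel}
Suppose that $G$ is neither abelian nor generalized dicyclic, and that
$N\neq\{1\}$. Then $N=\{1,z\}$, where $z$ is a central involution and a square
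in $G$. Moreover, $G$ is a $2$-group.
\end{prp}

\begin{proof}
Call $g\in G$ \emph{tame} if all its conjugates lie in $\{g,g^{-1}\}$, and
\emph{wild} otherwise. Suppose that all elements are tame, and fix a
noncentral $a$. For each $h$ outside the centralizer of $a$, we have
$h^{-1}ah=a^{-1}\neq a$ and $a^{-1}ha=h^{-1}$, so that
$h^2=a^{-1}h^{-1}ah=a^{-2}\neq1$. This contradicts Lemma~\ref{lm:dicyclic}.
So wild elements exist.

Let $g$ be wild, with a conjugate $k\notin\{g,g^{-1}\}$, and put
\[
  c=(g+g^{-1})-(k+k^{-1}).
\]
The two brackets are symmetric and conjugate to each other. By
Lemma~\ref{lm:blocks}, they have the same component in every division block,
and so $c\in I$. Thus $nc=c$ for $n\in N$. The elements with a positive
coefficient in $c$ are exactly $g$ and $g^{-1}$, so
$ng^{-1}\in\{g^{-1},g\}$. This shows that $N\subseteq\{1,g^2\}$. Hence
$N=\{1,z\}$, where $z$ is the square of every wild element, and $z$ is central
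because $N$ is normal.

By Lemma~\ref{lm:dicyclic}, the tame elements generate $G$. If $t$ is tame,
then conjugation by any $h\in G$ permutes $\{t,t^{-1}\}$, so $h^2$ commutes
with $t$. It follows that all squares are central. Now let $g$ be noncentral.
If $g$ is wild, then $g^4=z^2=1$. If $g$ is tame, then it is conjugate to
$g^{-1}$, so the central element $g^2$ equals $g^{-2}$, and again $g^4=1$.
Finally, if $a$ is central, then $ga$ is not, and $a^4=(ga)^4=1$.
\end{proof}

We can now prove Theorem~\ref{ithm:rigid}. Admissible projections exist by
Lemma~\ref{lm:blocks}, since a sum of projections from distinct blocks is a
projection.

\begin{thm}\label{thm:rigid}
Suppose that $G$ is neither abelian nor generalized dicyclic, and let $e$ be
an admissible projection. Then $R(e+x)$ is rigid for all $x\in eR(1-e)$ outside
a proper algebraic subset.
\end{thm}

\begin{proof}
As blocks are simple, $ReR(1-e)R$ is the sum of the blocks in which both $e$
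and $1-e$ have a nonzero component. So this ideal is $I$. Choose $x$ as in
Proposition~\ref{prp:generic}, and let $\pi\in\Stab(R(e+x))$ with $\pi(1)=1$.
Then $\pi\in\Stab(Re)$, and $\pi(g)\in gN$ for all $g$. If $N=\{1\}$, we are
done.

Otherwise $N=\{1,z\}$ as in Proposition~\ref{prp:kernel}. Write
$\pi(g)=gz^{t(g)}$ with $t(g)\in\FF_2$, so that $t(1)=0$, and put
$d=e(1-z)/2$. By Lemma~\ref{lm:projection},
\[
  e(a)=e\bigl(\pi(g)^{-1}\pi(ga)\bigr)=e\bigl(az^{t(ga)-t(g)}\bigr)
  \qquad(a,g\in G).
\]
If $d(a)\neq0$, then $e(a)\neq e(az)$, and so $t(ga)=t(g)$ for all $g$. It
therefore suffices to show that the support of $d$ generates $G$.

The central involution $z$ acts as $1$ or $-1$ on each block, and as $1$ on
$I$. Let $\Omega$ be the set of identities of the blocks on which it acts as
$-1$. These are division blocks, and the sum of $\Omega$ is $(1-z)/2$. Since
$z$ is a square, $\Lambda$ fixes $z$ and hence permutes $\Omega$. By
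admissibility, $d$ is the sum of a set $T$ of representatives for the
$\Lambda$-orbits on $\Omega$.

Suppose that the support of $d$ lies in a maximal subgroup of $G$. As $G$ is a
$2$-group, this subgroup is the kernel of some $\lambda\neq1$ in $\Lambda$.
Then $\lambda$ fixes $d$, so it permutes $T$. The members of $T$ lie in
distinct orbits, so $\lambda$ fixes each of them. Since $\Lambda$ is abelian,
$\lambda$ fixes every member of $\Omega$.

Let $g\notin\Ker\lambda$. By Lemma~\ref{lm:blocks}, the element
$(g+g^{-1})(1-z)$ is a real linear combination of $\Omega$, and so it is fixed
by $\lambda$. But $\lambda$ also sends it to its negative. Hence
$g+g^{-1}=gz+g^{-1}z$, which forces $g=g^{-1}z$. Thus every element outside
$\Ker\lambda$ has square $z$, contradicting Lemma~\ref{lm:dicyclic}.
\end{proof}

\begin{rmk}
By \cite[Theorem~B]{Ladisch}, the case $N\neq\{1\}$ in this proof arises
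exactly for the two special families named in the introduction. The argument
makes no use of this fact.
\end{rmk}

\section{Elementary abelian \texorpdfstring{$2$}{2}-groups}\label{sec:elab}

In this section $G=\FF_2^n$, written additively. Each linear form $u$ on $G$
defines a projection $\eps_u$ with coefficients $\eps_u(g)=2^{-n}(-1)^{u(g)}$,
and the blocks of $R$ are the lines $\RR\eps_u$. So the left ideals are the
ideals $L_S=Re_S$, where $S$ is a set of linear forms and
$e_S=\sum_{u\in S}\eps_u$. Define the \emph{weight} of $g$ by
\[
  w_S(g)=|\{u\in S: u(g)=1\}|.
\]
Then $e_S(g)=2^{-n}(|S|-2w_S(g))$. By Lemma~\ref{lm:projection},
$\pi\in\Stab(L_S)$ if and only if
\begin{equation}\label{eq:weight}
  w_S\bigl(\pi(g)+\pi(h)\bigr)=w_S(g+h)\qquad\text{for all }g,h\in G.
\end{equation}
The zero form does not affect $w_S$, so we consider only sets of nonzero
forms. We call $S$ rigid when $L_S$ is.

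\begin{lemma}\label{lm:small}
For $n=2,3,4$, no set $S$ is rigid.
\end{lemma}

\begin{proof}
The number of sets of nonzero forms of any given size is at most
$\binom32=3$, $\binom74=35$ and $\binom{15}{8}=6435$, respectively. The group
$\GL(n,2)$ has order $6$, $168$ and $20160$. So some nonidentity element of
$\GL(n,2)$ preserves $S$. It fixes $0$ and satisfies \eqref{eq:weight}.
\end{proof}

\begin{prp}\label{prp:large}
For every $n\geq5$, there is a rigid set $S$ such that $w_S(g)\geq2$ for all
$g\neq0$.
\end{prp}

\begin{proof}
For a given $S$, let $\Gamma$ be the stabilizer of $0$ in $\Stab(L_S)$, and let
$F$ be the set of points fixed by all of $\Gamma$. By \eqref{eq:weight},
$\Gamma$ preserves weights. If $\pi\in\Gamma$ and $g\in G$, then the map
$h\mapsto\pi(g+h)+\pi(g)$ lies in $\Gamma$ as well. Therefore
\begin{equation}\label{eq:shift}
  \pi(g+h)=\pi(g)+h\qquad(\pi\in\Gamma,\ g\in G,\ h\in F).
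\end{equation}
In particular, $F$ is a subgroup of $G$.

For $n=5$, let $g_1,\dots,g_5$ be a basis of $G$. Let $S$ consist of the twelve
forms whose values on this basis are the columns of the matrix
\[
\begin{array}{c|cccccccccccc}
g_1&0&0&0&0&0&0&0&0&0&1&1&1\\
g_2&0&0&1&1&1&1&1&1&1&0&0&1\\
g_3&1&1&0&0&1&0&1&1&1&0&0&1\\
g_4&1&1&0&1&0&1&0&1&1&0&1&0\\
g_5&0&1&1&0&0&1&1&0&1&0&0&0
\end{array}
\]
The weight of an element is the number of ones in the corresponding sum of
rows. The next table lists all $32$ weights, with one column for each coset of
$U=\langle g_1,g_2\rangle$.
\[
\begin{array}{c|cccccccc}
+&0&g_3&g_4&g_5&g_3{+}g_4&g_3{+}g_5&g_4{+}g_5&g_3{+}g_4{+}g_5\\ \hline
0        &0&7&7&5&6&6&6&7\\
g_1      &3&8&8&8&5&7&7&6\\
g_2      &8&5&7&5&4&4&6&5\\
g_1{+}g_2&9&8&6&6&5&7&5&6
\end{array}
\]
All nonzero elements have weight at least $3$. The weights $3$ and $9$ occur
only once, so $U\subseteq F$, and $\Gamma$ permutes the cosets of $U$ by
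\eqref{eq:shift}. Each of the cosets $g_3+U$, $g_4+U$ and $g_5+U$ is
distinguished from all other cosets by its multiset of weights, and contains
an element whose weight is not repeated in that coset. So $F$ meets these
three cosets. Hence $F=G$, and $S$ is rigid.

Now suppose that $S$ has the required properties for $G=\FF_2^n$. On
$G\times\FF_2$, let $S'$ consist of the forms $(g,t)\mapsto u(g)$ with
$u\in S$, together with the form $(g,t)\mapsto t$. Then
\[
  w_{S'}(g,t)=w_S(g)+t\qquad(t=0,1).
\]
Let $\pi\in\Stab(L_{S'})$ fix zero. The only element of weight $1$ is $(0,1)$,
so by \eqref{eq:shift}, $\pi$ permutes the pairs $\{(g,0),(g,1)\}$. In each
pair, $(g,0)$ has the smaller weight. Thus $\pi$ preserves $G\times\{0\}$. It
is the identity there because $S$ is rigid, and hence it is the identity
everywhere. So $S'$ is rigid.

Finally, let $S''$ be the complement of $S'$ in the set of all nonzero forms on
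$G\times\FF_2$. Exactly $2^n$ forms take the value $1$ at a given nonzero
element, so $w_{S''}=2^n-w_{S'}$ on nonzero elements. By \eqref{eq:weight},
$S''$ is rigid too. As $w_S\leq2^{n-1}$, every nonzero element has
$S''$-weight at least $2^{n-1}-1\geq2$. This completes the induction.
\end{proof}

\section{Classification of the affine symmetry groups}\label{sec:class}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{ithm:class}]
Suppose that $G$ is not among the listed exceptions. If $G$ is nonabelian,
then $R$ has a rigid left ideal by Theorem~\ref{ithm:rigid}. If $G$ is
abelian, then either $|G|\leq2$ and every left ideal is rigid, or
$G\cong\FF_2^n$ with $n\geq5$ and Proposition~\ref{prp:large} applies. In all
cases, Lemma~\ref{lm:polytope}(i) gives an orbit polytope $P$ with
$\AGL(P)\cong G$.

Conversely, suppose that $G$ is on the list, and that $G=\AGL(P)$ for an orbit
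polytope~$P$. If $G$ is generalized dicyclic, with $A$ and $x$ as in the
definition, then $z=x^2$ is a central involution and $(xa)^2=z$ for all
$a\in A$. So every subgroup of prime order lies in $A$, and is therefore
normal. Subgroups of prime order are also normal when $G$ is abelian. Since
$G$ acts faithfully and transitively on the vertices of $P$, a vertex
stabilizer contains no nontrivial normal subgroup, and so it is trivial.
By Lemmas~\ref{lm:polytope}(ii) and~\ref{lm:projection}, there is a projection
$e$ such that $Re$ is rigid.

In case (iii), this contradicts Lemma~\ref{lm:small}. In the other two cases,
$G$ has an automorphism $\alpha\neq\id$ with $\alpha(g)\in\{g,g^{-1}\}$ for
all $g$. Indeed, in case (i) we take inversion, and in case (ii) we put
$\alpha(g)=g$ for $g\in A$ and $\alpha(g)=gz=g^{-1}$ for $g\notin A$. Since $e$
is symmetric,
\[
  e\bigl(\alpha(g)^{-1}\alpha(h)\bigr)=e\bigl(\alpha(g^{-1}h)\bigr)
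  =e(g^{-1}h)\qquad(g,h\in G).
\]
So $\alpha\in\Stab(Re)$ by Lemma~\ref{lm:projection}. As $\alpha(1)=1$, this
contradicts the rigidity of $Re$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Babai}
L.~Babai, \emph{Symmetry groups of vertex-transitive polytopes},
Geom. Dedicata \textbf{6} (1977), 331--337.

\bibitem{Blackburn}
N.~Blackburn, \emph{Finite groups in which the nonnormal subgroups have
nontrivial intersection}, J. Algebra \textbf{3} (1966), 30--37.

\bibitem{BDS}
D.~Bremner, M.~Dutour Sikiri\'c and A.~Sch\"urmann, \emph{Polyhedral
representation conversion up to symmetries}, in: Polyhedral Computation,
CRM Proc. Lecture Notes \textbf{48}, Amer. Math. Soc., 2009, 45--71.

\bibitem{Friese}
E.~Friese, Dissertation, Universit\"at Rostock, 2018.

\bibitem{FL16}
E.~Friese and F.~Ladisch, \emph{Affine symmetries of orbit polytopes},
Adv. Math. \textbf{288} (2016), 386--425. arXiv:1411.0899.

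\bibitem{FL18}
E.~Friese and F.~Ladisch, \emph{Classification of affine symmetry groups of
orbit polytopes}, J. Algebraic Combin. \textbf{48} (2018), 481--509.
arXiv:1608.06539.

\bibitem{Isaacs}
I.~M.~Isaacs, \emph{Linear groups as stabilizers of sets},
Proc. Amer. Math. Soc. \textbf{62} (1977), 28--30.

\bibitem{Ladisch}
F.~Ladisch, \emph{Groups with a nontrivial nonideal kernel}.
arXiv:1608.00231.

\end{thebibliography}

\end{document}
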